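# The Fundamental Group of a $\mathbb{CP}^2$ Complement of the Branch Curve of a Non-Generic Projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teicher proved that the group of the branch curve of a generic projection of a Veronese surface is an extension of a solvable group by a symmetric group. We determine how far the word "generic" can be removed.

**Theorem.** *Consider all finite projections to $\mathbb{CP}^2$ of the Veronese surface of large order $d$. Outside a set of codimension at least $3d-4$, the group $\pi_1(\mathbb{CP}^2-S)$ of the branch curve $S$ is an extension of a nilpotent group by the symmetric group. For even $d$ the number $3d-4$ is optimal.*

For projections with reduced and irreducible ramification curve, the exceptional set has codimension of order $d^2$. This last bound holds on every simply connected surface.

## Introduction

The first groups of branch curves to be computed were large. Zariski [Z1] found $\mathbb Z_2*\mathbb Z_3$ for the cubic surface, and Moishezon [Mo] found the braid group modulo its center for surfaces in $\mathbb{CP}^3$. Building on [MoTe], Teicher [Te] showed that a generic projection of the Veronese surface of order $d\ge3$ gives an extension of a solvable group by a symmetric group. Her proof is written out for $d=3$. She asked which simply connected surfaces behave in this way.

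Further families were treated by Robb [Ro] and by Auroux, Donaldson, Katzarkov and Yotov [ADKY], who also conjectured the structure of the group in high degree. See [FT], [Li] and [Sh] for later work. All these results concern generic projections. When a curve acquires worse singularities its group can grow, so they give no upper bound for special projections. Such bounds are the subject of this paper.

Let $X$ be a smooth complex projective surface, $A$ a very ample line bundle, and $L=dA$. Let $W\subset H^0(L)^3$ be the set of triples $s=(s_0,s_1,s_2)$ without a common zero. Each $s$ defines a finite map $f_s:X\to\mathbb{CP}^2$ of degree $n=L^2$, with ramification divisor $R_s$ and reduced branch curve $S_s$. Let
$$\theta:\overline G_s=\pi_1(\mathbb{CP}^2-S_s)\to\mathfrak S_n$$
be the monodromy. We call $s$ *typical* if the pair $(\overline G_s,\theta)$ is isomorphic to that of a generic triple.

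**Theorem A.** *Let $X=\mathbb{CP}^2$, $L=\mathcal O(d)$ and $d\ge50000$.*

*(i) Outside a subset of $W$ of codimension at least $3d-4$, the map $\theta$ is onto and its kernel is nilpotent of class at most $3$.*

*(ii) If $d$ is even, there is a subvariety of codimension exactly $3d-4$ on which $\overline G_s$ contains a nonabelian free group. For odd $d$ there is one of codimension at most $6d+3$.*

*(iii) The set of atypical triples has codimension exactly $2d-3$.*

Thus the group changes well before it stops being almost solvable. Both thresholds come from lines in the ramification curve. If that curve is integral (reduced and irreducible), much more is true.

**Theorem B.** *For every $(X,A)$ there is $\varepsilon>0$ such that, for large $d$, the atypical triples with integral $R_s$ have codimension at least $\varepsilon d^2$. The typical group is almost solvable if and only if $\pi_1(X)$ is. If $X$ is simply connected, it is an extension of a nilpotent group of class at most $2$ by $\mathfrak S_n$.*

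The order $d^2$ is optimal (Example 7.1). The bound $50000$ comes from the method, and we do not determine the exact codimension in (i) for odd $d$. We also leave open the following.

**Question.** *For large $d$, is $s$ typical whenever $R_s$ is smooth and maps birationally onto $S_s$?*

The proof has two parts. In §4 we control the group after $s$ is perturbed by multiples of one section $h$, whose degree may be almost $d$. In §5 we show that, on a family of small codimension, $h$ can be chosen so that the perturbation does not change the topology of the branch curve. Sections 1–3 are preparatory. Theorem A is proved in §6 and Theorem B in §7.

Several ideas are borrowed. The relation in §2 is a form of the Moishezon–Teicher relation between transversal half-twists. Condition (H1) of §3 is the one conjectured for generic projections in [ADKY], and the lifting of loops to the surface is used in [ADKY] and [Li]. The pencil argument is Nori's [N]. The use of Lipschitz functions for equisingularity is due to Pham and Teissier [PT].

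## §1. The Van Kampen Theorem and pencils

**1.1 Conventions.** "General" means outside a proper Zariski closed subset. An algebraic family of pairs is topologically locally trivial over a dense Zariski open subset of its base [V]. Hence every property of $(\overline G_s,\theta)$ defines a constructible $GL_3$-invariant subset of $W$.

A *meridian* of a hypersurface is a loop that goes to a general point of a component, circles it once positively, and returns the same way. We write $a^\gamma=\gamma^{-1}a\gamma$. We often use that $H^0(eA)$ restricts onto every finite subscheme of length at most $e+1$.

**1.2 Theorem** [VK]. *Let $S$ be a reduced plane curve, and let $\ell$ be an affine line transversal to $S$ whose point at infinity is not on $S$. The free group $\pi_1(\ell-S)$ maps onto $\pi_1(\mathbb C^2-S)$. The kernel is normally generated by elements $ab^{-1}$, where $a,b$ are conjugates of standard generators. Killing also the product of the generators gives $\pi_1(\mathbb{CP}^2-S)$.*

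**1.3 Theorem** [N, Lemma 1.5]. *Let $V$ be a smooth connected variety and $V\to\mathbb C$ a morphism with connected general fiber. If the morphism is smooth at some point of every fiber, the fundamental group of a general fiber maps onto $\pi_1(V)$.*

**1.4 Theorem** [Di, Ch. 1, §3]. *A family of reduced plane curves of fixed degree, whose singular points move continuously with constant Milnor numbers, is topologically locally trivial.*

**1.5 Lemma.** *Let $Y\subset X$ be a dense Zariski open set, and $\Lambda$ a linear system on $X$ with finitely many base points in $Y$. Suppose that $\Lambda$ separates $1$-jets at any two points of a dense Zariski open set $U\subset Y$. Then, for general $R\in\Lambda$, the curve $R\cap Y$ is integral and its meridian is central in $\pi_1(Y-R)$. The group of a punctured tubular neighborhood of any smooth dense Zariski open part of $R\cap Y$ maps onto $\pi_1(Y-R)$.*

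*Proof.* Integrality is Bertini's theorem. The members singular at two points of $U$ have codimension at least $2$, and only finitely many members miss $U$. So every member of a general pencil has a smooth point in $U$. Let $R$ be a general member of this pencil. Then 1.3 applies to the map $Y-R\to\mathbb C$ given by the pencil.

Remove the base points. Over a small disk $\Delta$ around the value of $R$, the pencil on $Y$ is then a product $F\times\Delta$. Hence $\pi_1(F\times\Delta^*)=\pi_1(F)\times\mathbb Z$ maps onto $\pi_1(Y-R)$. This remains true if finitely many points are removed from $F$. ∎

## §2. A relation in the braid group $B_4$

Let $\sigma_i$ be the standard generators of the braid groups. The braids preserving the set of strands $\{1,2\}$ form the subgroup $\langle\sigma_1,\sigma_2^2\rangle$ of $B_3$, and the subgroup $\langle\sigma_1,\sigma_2^2,\sigma_3\rangle$ of $B_4$.

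Consider the miniversal deformation
$$zw=t,\qquad z^2+w^2+\alpha z+\beta w+\gamma=0 \tag{1}$$
of the scheme $zw=z^2+w^2=0$. Let $E\subset\mathbb C^4$ be the set of parameters with four distinct solutions. For $t\neq0$ the system reduces to
$$z^4+\alpha z^3+\gamma z^2+\beta tz+t^2=0.$$
A neighborhood of a parameter where this polynomial is $(z-1)^4$ gives a homomorphism $B_4\to\pi_1(E)$.

**2.1 Lemma.** *This homomorphism kills $[\sigma_2,\sigma_1^2\sigma_3^2]$.*

*Proof.* The set $E\cap\{t\ne0\}$ is a double cover of the space of four points in $\mathbb C^*$. The braid group of $\mathbb C^*$ is generated by $B_4$ and the loop $\tau_1$ of the first point around $0$. Put $\tau_{i+1}=\sigma_i\tau_i\sigma_i$. The $\tau_i$ commute, and their product is central. The double cover corresponds to even exponent sum in $\tau_1$.

When $t$ circles $0$, two small roots turn once around the origin. This loop is conjugate to $\tau_1\tau_2$. It is conjugate to it within the subgroup of index two, because $\tau_1$ commutes with $\tau_1\tau_2$. So $\tau_1\tau_2=1$ in $\pi_1(E)$.

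Put $b=\sigma_1\sigma_3$. In $\pi_1(E)$ we obtain
$$\tau_1\tau_3=\sigma_2(\tau_1\tau_2)\sigma_2=\sigma_2^2,\qquad \tau_2\tau_4=b(\tau_1\tau_3)b=b\sigma_2^2b.$$
The product of these elements is central, so $\sigma_2$ commutes with $b\sigma_2^2b$. It commutes with $b\sigma_2b$ already in $B_4$. Hence it commutes with $(b\sigma_2b)(b\sigma_2^2b)^{-1}(b\sigma_2b)=b^2$. ∎

## §3. General results on groups of branch curves

**3.1 Notation.** Let $f:Y\to\mathbb C^2$ be a finite map of degree $n\ge5$ from a smooth connected surface. Assume that its ramification divisor $R$ is integral and maps birationally onto the branch curve $S$.

The meridians form one conjugacy class $D$ in $G=\pi_1(\mathbb C^2-S)$. They act on the sheets, on the right, by transpositions. Hence $\theta:G\to\mathfrak S_n$ is onto. Let $D_{ij}$ be the set of meridians over $(i\,j)$, let $G_i$ be the stabilizer of sheet $i$, and put $G_{ij}=G_i\cap G_j$. Let $N_i$ be the subgroup generated by the meridians that fix $i$. Since $G_1=\pi_1(Y-f^{-1}S)$, we have
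$$\Pi:=\pi_1(Y-R)=G_1/N_1.$$
We consider three conditions.

- **(H1)** Meridians with disjoint transpositions commute.
- **(H2)** Some $a\in D_{12}$ and $b\in D_{13}$ satisfy $aba=bab$.
- **(H3)** For $a\in D_{12}$, the centralizer of $a$ in $G_{12}$ maps onto $\Pi$.

By conjugation, these do not depend on the numbering of the sheets.

**3.2 Proposition.** *Assume (H1)–(H3). If $a,b\in D_{12}$ and $ab^{-1}\in N_1$, then $a=b$. Moreover, $\ker\theta$ is a central extension of a subgroup of $\Pi^n$.*

*Proof. Step 1: every pair in $D_{12}\times D_{13}$ satisfies the braid relation.* The group $G_{12}$ acts transitively on $D_{12}$. By (H3), so does $N_1\cap G_2$.

Apply Schreier's lemma to this subgroup of $N_1$, with coset representatives $1$ and $t_j\in D_{2j}$ for $j\ge3$. For $c\in D_{jk}$ with $j,k\ge3$ we have $t_jct_k^{-1}=c\,t_j^c\,t_k^{-1}$. It follows that $N_1\cap G_2$ is generated by the meridians fixing $1$ and $2$, together with the products $c'c^{\pm1}$ with $c,c'\in D_{2j}$ and $j\ge3$.

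Generators of the first kind act trivially on $D_{12}$. Conjugating by them, we may take $j=4$ in those of the second kind without changing their action. Thus $\langle D_{24}\rangle\cap G_{12}$ is transitive on $D_{12}$, and it centralizes $D_{13}$. By symmetry, all pairs in $D_{12}\times D_{13}$ are conjugate. Now use (H2).

*Step 2: a group structure on the meridians.* Regard $D_{ij}$ and $D_{ji}$ as separate copies of one set. For distinct $i,j,k$ and $a\in D_{ij}$, $b\in D_{jk}$, put
$$a*b=b^{-1}ab=aba^{-1}\in D_{ik}.$$
This operation is bijective in each variable. By (H1), it is associative when the four indices involved are distinct.

Choose $e_{1j}\in D_{1j}$. Define $e_{jk}$ by $e_{1j}*e_{jk}=e_{1k}$, and then $e_{j1}$ by $e_{j1}*e_{1k}=e_{jk}$. Associativity and cancellation, with a fourth index, show that $e_{j1}$ is independent of $k$ and that $e_{ij}*e_{jk}=e_{ik}$ for all distinct $i,j,k$.

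The bijections $a\mapsto e_{i'i}*a$ and $a\mapsto a*e_{jj'}$ label the edges of the complex of products of two disjoint faces of an $(n-1)$-simplex. By associativity they are compatible around its triangles and squares. This complex is a sphere of dimension $n-2$, so it is simply connected. Hence all $D_{ij}$ are consistently identified with one set $Q$.

By associativity again, the operation induced on $Q$ is unchanged when one of $i,j,k$ is changed. So $Q$ carries one associative operation with bijective translations, and is a group. Write $a_{ij}\in Q$ for the class of $a\in D_{ij}$.

*Step 3: an action of $G$.* For $b\in D$, put $\rho_i(b)=b_{i,ib}$ if $b$ moves $i$, and $\rho_i(b)=1$ otherwise. We claim that
$$(a^b)_{ib,jb}=\rho_i(b)^{-1}a_{ij}\,\rho_j(b)\qquad(a\in D_{ij}). \tag{2}$$
If $b$ fixes $i$ and $j$, this is (H1). If $b$ moves just one of them, it is $a*b=a^b$ or $b*a^b=a$. If $b\in D_{ij}$, write $a=a'*a''$ through a third index and apply the previous case to both factors.

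Let $b$ act on $Q\times\{1,\dots,n\}$ by $(q,i)\mapsto(q\rho_i(b),ib)$. By (2), these permutations satisfy the relations $ab=b\,a^b$ for $a,b\in D$. By 1.2 these relations present $G$, so $G$ acts. The subgroup $N_1$ fixes $(1,1)$. Therefore $ab^{-1}\in N_1$ implies $a_{12}=b_{12}$, that is, $a=b$.

Finally, let $\gamma\in\bigcap N_i$ and $a\in D_{ij}$. Then $a^\gamma a^{-1}=\gamma^{-1}(a\gamma a^{-1})\in N_i$, so $a^\gamma=a$. Thus the kernel of $\ker\theta\to\prod G_i/N_i\cong\Pi^n$ is central. ∎

## §4. Results on $\pi_1(\mathbb C^2-S)$ for a perturbed projection

**4.1 Notation.** Fix $s\in W$, an integer $e$ with $20\le e\le d$, and a nonzero $h\in H^0(L-eA)$. Put $P=H^0(eA)$ and $Y=\{s_0\ne0\}$. The curve $s_0=0$ may be singular or nonreduced. We assume:

$(*)$ No component of $\{h=0\}$ that meets $Y$ is contained in $R_s$.

Let $s'=(s_0,\ s_1+hu_1,\ s_2+hu_2)$, with $(u_1,u_2)\in P^2$ general.

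**4.2 Proposition.** *The map $f_{s'}:Y\to\mathbb C^2$ satisfies the assumptions of 3.1 and (H1)–(H3). The group $\Pi$ is a central extension of $\pi_1(Y)$, with cyclic kernel generated by the meridian of $R$.*

*Proof.* After a linear change of $s_1,s_2$, the general member of the pencil $\langle s_0,s_1\rangle$ is smooth. This condition and $(*)$ are open. So we may fix a general $u_1$ and rename $s_1+hu_1$ as $s_1$.

Put $\varphi=s_1/s_0$. Off $\{h=0\}$ its critical points are nondegenerate. There is at least one such point, since this can be arranged for one $u_1$ and then persists. By $(*)$, $\varphi$ has only finitely many critical points on $\{h=0\}$.

Put $\psi_u=(s_2+hu)/s_0$ and $f_u=(\varphi,\psi_u)$, with ramification divisor $R_u\subset Y$ and branch curve $S_u\subset\mathbb C^2$. We consider only those $u\in P$ whose triple lies in $W$. They form the complement $P^\circ$ of finitely many hyperplanes.

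For $x$ outside a fixed finite set, the curve $C_x=\{s_1=xs_0\}$ is smooth, and $\psi_u$ has a constant number $N$ of critical points on $C_x\cap Y$, counted with multiplicity. This follows from the Riemann–Hurwitz formula, because the polar divisor does not depend on $u$. Call such $x$ *ordinary*. No $S_u$ contains a vertical line, because the fibers of $\varphi$ are reduced and $f_u$ is finite.

Call $u$ *simple* if the $N$ critical values are distinct for some ordinary $x$. Equivalently, $f_{u*}R_u$ is reduced. The simple $u$ form an open set $P^s$.

**4.3 Claim.** *$P^\circ-P^s$ has codimension at least $5$.*

*Proof of Claim 4.3.* Suppose that $R_u$ contains a component of $\{h=0\}$. On that component,
$$d\varphi\wedge d\psi_u=d\varphi\wedge d\psi_0+u\,d\varphi\wedge d(h/s_0).$$
By $(*)$, the restriction of $u$ to the component is determined. This imposes at least $e+1$ conditions.

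Near any other nonsimple $u$, choose five ordinary values of $x$ over which $R_u$ misses $\{h=0\}$. On each of the five curves, $\psi_u$ is constant on a divisor $3p$ or $2p+2q$. The first case is two linear conditions with one parameter, and the second is three conditions with two parameters. All these conditions are independent, since the total length is at most $20$. ∎

The Jacobians of the triples $(s_0,s_1,\xi)$, with $\xi\in\mathbb Cs_2+hP$, form a linear system. By $(*)$ it satisfies the hypotheses of 1.5, with $U=\{h\ne0,\ d\varphi\ne0\}$. Together with 4.3, this gives the assumptions of 3.1 and the assertion on $\Pi$.

It also gives (H3). Indeed, outside a finite set, a punctured tubular neighborhood of $R$ maps to one of the smooth part of $S$, and in the group of the latter the meridian is central.

It remains to prove (H1) and (H2). Put
$$\mathcal D=\{(x,y,u):(x,y)\in S_u\}\subset\mathbb C^2\times P^s,\qquad M=(\mathbb C^2\times P^s)-\mathcal D,\qquad \widehat G=\pi_1(M).$$
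The hypersurface $\mathcal D$ is irreducible and dominates $\mathbb C^2$.

**4.4 Claim.** *For general $u$, the group $G=\pi_1(\mathbb C^2-S_u)$ injects into $\widehat G$. The meridians of $\mathcal D$ are exactly those of $S_u$.*

*Proof of Claim 4.4.* Fix an ordinary $x$ and take $y(u)$ real, continuous and sufficiently large. This gives a section of $M\to P^s$. Over a dense open set $P^g$ where the family is locally trivial, the fundamental group is therefore $G\rtimes\pi_1(P^g)$, and the action preserves the set of meridians. We obtain $\widehat G$ by killing the lifts, along the section, of the meridians of the divisors in $P^s-P^g$.

These loops act trivially on $G$. To see this, take $u_0\in P^s$ and an ordinary vertical line meeting $S_{u_0}$ in $N$ distinct points. By 1.3, one fixed system of loops on this line generates $\pi_1(\mathbb C^2-S_u)$ for all $u$ near $u_0$. Hence $\widehat G=G\rtimes\pi_1(P^s)$. ∎

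We use the following remark twice. Fix $p\in Y$ with $h(p)\ne0$, and require at most four derivatives of $\psi_u$ at $p$, of orders between $1$ and $4$, to vanish. A general such $u$ is simple, by 4.3. The fiber of $f_u$ through $p$ is reduced away from $p$, by Bertini's theorem. Indeed, $y=\psi_u(p)$ still varies, so the sections $s_2+hu-ys_0$ have no other base point on $C_{\varphi(p)}$.

For $k=4,5$, let $\mathcal A_k$ be the set of $(p,u)\in Y\times P^s$ such that $h(p)\neq0$, $d\varphi(p)\ne0$, and the fiber of $f_u$ through $p$ has length $k$ at $p$ and is reduced elsewhere. It is open in an affine bundle and is nonempty by the remark. Hence it is connected.

Near such a point, the Weierstrass polynomial of the $k$ nearby points of the fiber defines a submersion to $\mathbb C^k$, and $\mathcal D$ is the pullback of the discriminant. We get a homomorphism $B_k\to\widehat G$. Up to conjugation it is independent of the local coordinate and of the point of $\mathcal A_k$. In particular, (H2) holds.

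**4.5 Claim.** *Let $a_1,a_2,a_3$ be the images of the generators of $B_4$ at a point of $\mathcal A_4$. There is $a_4\in\widehat G$, commuting with $a_1$ and $a_2$, such that*
$$a_2^{\pm2}a_3a_2^{\mp2}=a_4^{\mp2}a_3a_4^{\pm2}.$$

*Proof of Claim 4.5.* Take a nondegenerate critical point $p$ of $\varphi$ with $h(p)\ne0$, and write $\varphi=\varphi(p)+zw$. Take a general $u$ with $d\psi_u(p)=0$, and apply the remark. The fiber at $p$ is isomorphic to $zw=z^2+w^2=0$. The parameters $(x,y,u)$ deform it versally, since they vary both constant terms and the linear part of $\psi_u$.

So $\mathcal D$ is locally the pullback of the discriminant of (1) by a submersion. The family (1) is weighted homogeneous, so its local and global complements agree. The nearby curvilinear fibers of length four are not supported at $p$, because the coefficients of $z^2$ and $w^2$ in $\psi_u$ are nonzero. They therefore give points of $\mathcal A_4$. By 2.1, the relation $[\sigma_2,\sigma_1^2\sigma_3^2]=1$ holds at one point of $\mathcal A_4$, hence at all of them.

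Points of $\mathcal A_4$ occur near $\mathcal A_5$. Thus $a_1,a_2,a_3$ extend to the images $a_1,\dots,a_4$ of the generators of $B_5$, and $a_2,a_3,a_4$ also come from a point of $\mathcal A_4$. So $[a_3,a_2^2a_4^2]=1$, which is the claim. ∎

Let $Z$ be the centralizer of $\{a_1,a_2\}$ in $\widehat G$, and put
$$K=\langle a_3,Z\rangle,\qquad H=\langle a_1,a_2^2,a_3,Z\rangle.$$
The group $K$ centralizes $a_1$, and it is normal in $H$ by 4.5. All meridians are conjugate, so the next claim gives (H1).

**4.6 Claim.** *Every meridian fixing the two sheets exchanged by $a_1$ lies in $K$.*

*Proof of Claim 4.6.* For ordinary $x$, a pair $(y,u)$ defines the section $s_2+hu-ys_0$ on $C_x$. For an effective divisor $T$ on $C_x$, let $\Lambda(T)$ be the affine space of pairs whose section vanishes on $T$.

*Step 1: reduction to a line.* Let $\mathcal E$ be the variety of $(p_1,p_2,u)$ such that $u\in P^s$, $p_1\ne p_2$, $f_u(p_1)=f_u(p_2)$, and $f_u$ is étale at both points. It is irreducible and étale over $\mathbb C^2\times P^s$. A meridian fixing the sheets $p_1,p_2$ lifts to a meridian of the preimage $\mathcal D'$ of $\mathcal D$.

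Remove from $\mathcal E$ the points where $h(p_1)h(p_2)=0$ or $x$ is not ordinary. These lie over a curve in $\mathbb C^2$, so no component of $\mathcal D'$ is lost. The fibers of $(p_1,p_2,u)\mapsto(p_1,p_2)$ are now open in the spaces $\Lambda(p_1+p_2)$. They have constant dimension, and by Bertini's theorem none lies in $\mathcal D'$. So every component of $\mathcal D'$ dominates the base.

By generic local triviality, every meridian of $\mathcal D'$ is represented by a meridian in a general fiber. By Zariski's hyperplane theorem, the group of that fiber is generated by loops on a general line $\ell$. It is therefore enough to find a general $\ell\subset\Lambda(p_1+p_2)$ whose loops lie in $H$ and whose meridians of $\mathcal D'$ lie in $K$.

*Step 2: a limiting line.* Take $x$ and $p\in C=C_x$ general. Let $\ell_0=\{\xi_0+tv_0\}$ be a general line in $\Lambda(3p)$, with $\xi_0\in\Lambda(4p)$. It has the following properties.

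(a) It misses the closure of the nonsimple locus, and $\xi_0$ gives a point of $\mathcal A_4$. The sections $\xi_0,v_0$ have no common zero except $p$.

(b) For $t\ne0$, the zeros other than $3p$ are simple and lie in $Y$, except at finitely many values $t_i$. At each $t_i$ there is exactly one exception, either a double zero in $Y$ or a simple zero outside $Y$.

(c) The divisor of $v_0$ consists of $3p$, the divisor $B=\min(\operatorname{div}h,\operatorname{div}s_0)$ on $C$, and further simple points in $Y$.

Property (a) follows from 4.3 and Bertini's theorem. For (b), the required jets are independent off $\{h=0\}$. A double zero at a point of $\{h=0\}\cap Y$ costs at least two conditions, by $(*)$, and no zero occurs on $\{h=0\}-Y$. For (c), the direction space of $\Lambda(3p)$ contains every $hu$ with $u$ vanishing on $3p$, and one section $hu-s_0$. So its base divisor is $3p+B$.

*Step 3: a nearby line.* Choose a ball around $\xi_0$ with local group $B_4$, and a disk $|t|\le\epsilon$ of $\ell_0$ inside it. Take general $p_1,p_2$ near $p$, and a general line $\ell=\{\xi+tv\}\subset\Lambda(p_1+p_2)$ near $\ell_0$. We take $\xi$ so close to $\Lambda(2p_1+2p_2)$ that a double zero at $p_1$ or $p_2$ occurs only for $|t|<\epsilon$.

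Near a point of multiplicity $k$ in $B$, the function $v/\xi$ is the $k$-th power of a local coordinate, uniformly in $\ell$. By (c), there is thus a constant $t_\infty$, independent of $\ell$, such that the part $|t|\ge t_\infty$ of $\ell$ lies in $M$. It suffices to consider the disk $|t|\le\epsilon$ and the annulus $\Omega=\{\epsilon\le|t|\le t_\infty\}$. At $t=\epsilon$, number the strands so that $p_1,p_2$ come first and the third zero close to $p$ comes next.

Loops in the disk fix strands $1$ and $2$, so they lie in $\langle a_1,a_2^2,a_3\rangle$. A meridian of $\mathcal D'$ there is a half-twist on strands $3,4$. It is conjugate to $a_3$ by this subgroup, so it lies in $K$.

Along the annulus in $\ell_0$, the cubic polynomial of the three zeros near $p$ defines a submersion to $\mathbb C^3$, with zero fiber $\Lambda(3p)$. By (a) and (b), the other removed hypersurfaces are smooth there and transversal to $\ell_0$. Hence a thin neighborhood of the annulus meets $M$ in a space with fundamental group
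$$\pi_1(\Omega-\{t_i\})\times B_3.$$
The second factor maps to $\langle a_1,a_2\rangle$, so the first maps into $Z$. The $B_3$-component of a loop on $\ell$ fixes strands $1$ and $2$, so the loop lies in $H$. A meridian of $\mathcal D'$ has trivial $B_3$-component, so it lies in $Z\subset K$. This proves Claim 4.6 and Proposition 4.2. ∎

**4.7 Proposition.** *If, in addition, the divisor of $s_0$ is smooth and is not a component of $R_s$, then $s'$ is typical.*

*Proof.* The divisor $f_{s'*}R_{s'}$ is reduced. Take a generic triple $s''$ close to $s'$, and a line as in 1.2 for both curves. The affine groups $G'$ and $G''$ are quotients of the same free group. The finitely many relations of $G'$ persist, so we get a surjection $G'\to G''$ respecting meridians and $\theta$. It induces a map $\Pi'\to\Pi''$.

An isotopy of $X$ identifies $Y$ with $Y''=\{s_0''\ne0\}$, and $\Pi'\to\Pi''$ commutes with the maps to $\pi_1(Y)$. Its kernel therefore consists of powers of the central meridian $\zeta$ of $R_{s'}$.

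Suppose that $\zeta^k$ dies in $\Pi''$. Capping a null-homotopy with meridian disks gives a sphere in $Y''$ with intersection number $k$ with $R_{s''}$. The isotopy gives a sphere in $Y$ with intersection number $k$ with the homologous curve $R_{s'}$. Make it transversal to that curve. Since $\zeta$ is central, it yields $\zeta^k=1$ in $\Pi'$. So $\Pi'\to\Pi''$ is injective.

By 3.2, the map $G'\to G''$ is then injective on meridians. By 1.2, the defining relations of $G''$ are equalities of meridians, so they hold in $G'$. Thus $G'\cong G''$. The projective groups are the quotients by the same element. ∎

**4.8 Remark.** These propositions need only $d\ge20$. For example, let $X=\mathbb{CP}^2$ and let $R_s$ be integral. Suppose that the critical points in each unstable fiber are folds with distinct image tangents, and that there are fewer than $(d-18)(d-19)/6$ such points in all. Choose $h$ of degree $d-20$ singular at these points. Small perturbations preserve the ordinary multiple points of $S_s$, so $s$ is typical by 1.4 and 4.7.

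## §5. Families of small codimension

We need two local lemmas. The first is a form of Teissier's idealistic Bertini theorem [Tei], and the second is a form of Tougeron's implicit function theorem [To].

For a germ $J$ on a smooth surface, let $\operatorname{Jac}J$ be the ideal of its partial derivatives. A bar denotes integral closure. If $J$ vanishes at the origin, then $J\in\overline{\operatorname{Jac}J}$. The Briançon–Skoda theorem [BS] gives $(\overline I)^2\subset I$ for every ideal $I$ of $\mathbb C\{z_1,z_2\}$.

**5.1 Lemma.** *Let $J_s$ be an algebraic family of functions on open subsets of $X$, parametrized by a variety $\Sigma$. For general $s$ and every $v\in T_s\Sigma$, we have $\partial_vJ\in\overline{\operatorname{Jac}J_s}$ at every zero of $J_s$.*

*Proof.* On the total space take the normalized blow-up of $I=(J,\partial_{z_1}J,\partial_{z_2}J)$. Shrink $\Sigma$ so that it is smooth and every exceptional divisor dominates it. Near a general point of such a divisor, a vector field $v$ on $\Sigma$ lifts to a field $\tilde v$ tangent to the divisor. Then $\operatorname{ord}(\tilde vJ)\ge\operatorname{ord}J$, and $\tilde vJ-\partial_vJ$ lies in the pullback of $I$. So $\partial_vJ\in\overline I$. Now restrict to the fiber. ∎

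**5.2 Lemma.** *Let $\gamma\in\operatorname{Jac}J$ and $J_t=J+t\gamma^2b(z,t)$, with $b$ holomorphic. For small $t$ there are local biholomorphisms $\Phi_t(z)=z+t\gamma(z)b_1(z,t)$, with $b_1$ holomorphic, such that $J_t\circ\Phi_t=J$.*

*Proof.* Write $\gamma=dJ(\xi)$ for a vector field $\xi$, and try $\Phi=z+\lambda\gamma\xi$. Then $J\circ\Phi=J+\gamma^2(\lambda+\lambda^2Q_1)$ and $\gamma\circ\Phi=\gamma(1+\lambda Q_2)$, with $Q_i$ holomorphic. The required equation is
$$\lambda+\lambda^2Q_1+t(1+\lambda Q_2)^2\,b(\Phi,t)=0.$$
The implicit function theorem gives a solution $\lambda(z,t)$ divisible by $t$. ∎

**5.3 Notation.** Put $m=\lfloor(d-20)/9\rfloor$ and $e=d-9m\ge20$. Let $\Sigma\subset W$ be irreducible and $GL_3$-invariant, of codimension $c$, where
$$6\,h^0(4A)\,c<h^0(mA). \tag{3}$$
Let $s\in\Sigma$ be general, and write $f,R,S$ for $f_s,R_s,S_s$. Choose $t_1,t_2\in H^0(A)$ so that each fiber of $f|_R$ misses the zeros of at least one of them. By (3), there is a nonzero $g\in H^0(mA)$ such that
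$$g\,t_i^{\,d-m-4}\,H^0(4A)^3\subset T_s\Sigma\qquad(i=1,2).$$

**5.4 Proposition.** *The divisor $R$ is smooth off $\{g=0\}$. If $R$ is reduced and $v\in(g^9H^0(eA))^3$, then the family $(\mathbb{CP}^2,S_{s+tv})$ is topologically trivial for small $t$.*

*Proof.* Fix $o\in S$ and put $Z=R\cap f^{-1}(o)$. In affine coordinates $(x,y)$ near $o$, write $f=(\varphi,\psi)$. Choose three sections of $A$ whose ratios $z_1,z_2$ embed a neighborhood of $Z$ in $\mathbb C^2$, and trivialize $A$ by their common denominator. After multiplying $g$ by a unit near $Z$, the space $T_s\Sigma$ contains all the variations
$$(\delta\varphi,\delta\psi)=(gu_1,gu_2),\qquad u_1,u_2\in H^0(4A). \tag{4}$$
Let $J$ be the Jacobian determinant of $f$.

**5.5 Claim.** *At each $z\in Z$ we have $g^4\in\operatorname{Jac}J$. If $g(z)\ne0$, then $df(z)\neq0$ and $R$ is smooth at $z$.*

*Proof of Claim 5.5.* Let $\mathfrak a$ be the ideal of the entries of $df$. By 5.1 and (4), the Jacobian determinants of $(\varphi,gu)$ and $(gu,\psi)$ lie in $\overline{\operatorname{Jac}J}$. Taking $u=1,z_1,z_2$ gives $g\mathfrak a\subset\overline{\operatorname{Jac}J}$. This proves the claim if $df(z)\ne0$.

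There are finitely many points with $df(z)=0$. Since $s$ is general, they move with $s$ in $\Sigma$. Differentiating $df_s(z(s))=0$ shows that $(d\,\delta\varphi,d\,\delta\psi)(z)$ is a linear function of the velocity of $z$. It thus lies in a space of dimension at most two, and (4) forces $g(z)=0$.

Apply 5.1 to $\varphi_s-\varphi_s(z(s))$, on a generically finite cover of $\Sigma$. We obtain $g\in\overline{\mathfrak a}$. Hence $g^2\in\overline{\operatorname{Jac}J}$, and $g^4\in\operatorname{Jac}J$. ∎

From now on $R$ is reduced, and the vertical line through $o$ is not tangent to $S$. Call a function $w$ on $R-Z$ *Lipschitz* if, near $Z$,
$$|w(p)-w(q)|\le\text{const}\cdot|f(p)-f(q)|.$$
Let $\kappa(p)$ be the slope $dy/dx$ of $S$ at $f(p)$.

**5.6 Claim.** *There is a linear form $\alpha$ on $H^0(4A)$ such that $gu+\alpha(u)\kappa$ is Lipschitz for every $u$.*

*Proof of Claim 5.6.* The family of branch curves over $\Sigma$ is equisingular near the general point $s$. It therefore has simultaneous Puiseux expansions [Z2]. Its sheets near $o$ are
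$$x=x_0(s)+\tau^k,\qquad y=y_i(\tau,s),$$
where $y_i-y_0(s)=O(\tau^k)$ and each difference $y_i-y_j$ of distinct sheets is a power of $\tau$ times a unit.

Differentiate $y_i$, at fixed $\tau$, in the direction $(\delta\varphi,\delta\psi)=(0,gu)$. The result is a function $\dot y$ on $S$. It has bounded $x$-derivative on each sheet, and $\dot y_i-\dot y_j=O(y_i-y_j)$. To compare two points of $S$, first move one along $S$ until they have the same $x$-coordinate. The two estimates then show that $\dot y$ is Lipschitz on $S$.

At fixed $x$, the sheets are the critical values of $\psi$ on $\{\varphi=x\}$, so their variation is $gu$. Hence $\dot y\circ f=gu+\dot x_0\kappa$. Put $\alpha(u)=\dot x_0$. ∎

Let $\mathcal O=\prod_{z\in Z}\mathcal O_{X,z}$, with radical $\mathfrak m$. Let $\mathfrak c\subset\mathcal O$ be the ideal of those $w$ for which
$$|w(p)-w(q)|+|w(p)|\,|p-q|\le\text{const}\cdot|f(p)-f(q)|\qquad(p,q\in R\text{ near }Z).$$
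If $w$, $wz_1$ and $wz_2$ are Lipschitz, then $w\in\mathfrak c$. Thus $gu\in\mathfrak c$ for every $u$ in
$$U=\{u\in H^0(3A):\ \alpha(u)=\alpha(uz_1)=\alpha(uz_2)=0\}.$$
This space has codimension at most $3$, and $3A$ separates schemes of length $4$. So $U$ generates an ideal of colength at most $3$ in $\mathcal O$, and
$$g\,\mathfrak m^3\subset\mathfrak c. \tag{5}$$
Put $Z_0=Z\cap\{g=0\}$ and $Z_1=Z-Z_0$.

**5.7 Claim.** *If $Z_1\ne\emptyset$, one of the following holds.*

*(a) $Z$ is a single fold or Whitney cusp of $f$.*

*(b) $Z=Z_1$ consists of two folds with transversal images.*

*(c) $Z_1$ is one fold, and the germ $f(R,Z_0)$ is smooth and transversal to its image.*

*Proof of Claim 5.7.* Let $z\in Z_1$. By 5.5, $R$ is smooth and $df$ has rank one at $z$.

Suppose that $Z=\{z\}$. The functions $gu$ realize all $2$-jets on $R$ at $z$, and a subspace of codimension at most one consists of Lipschitz functions. So $f|_R$ has multiplicity at most two at $z$. These are Whitney's conditions for a fold or a cusp.

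Suppose that there is another point $z'\in Z$. The nonzero form $(gu)(z)-(gu)(z')$ vanishes on $\ker\alpha$, so it is proportional to $\alpha$. This holds for every such $z'$. Hence either $Z=Z_1$ has two points, or $Z_1=\{z\}$. In both cases $\alpha$ kills the sections vanishing on $Z_1$. So a local parameter of $R$ at each point of $Z_1$ is Lipschitz, and these points are folds.

If $Z_0\ne\emptyset$, then $U$ contains all sections of $3A$ vanishing at $z$. These generate the unit ideal along $Z_0$. So every $gu$ is Lipschitz on $(R,Z_0)$, and by 5.6 so is $\kappa$. But two sheets that differ to order $\nu$ in $x$ have slopes that differ to order $\nu-1$. Hence $f(R,Z_0)$ has only one sheet.

Finally, take $u$ with $\alpha(u)\neq0$. Then $gu$ has different values at $z$ and $z'$, while $gu+\alpha(u)\kappa$ has equal limits. So the two slopes differ. ∎

We return to the proposition. Let $f_t$ be the map given by $s+tv$. Near $Z$, the difference $f_t-f$ is divisible by $tg^9$, so $J_t-J$ is divisible by $tg^8$. Apply 5.2 at the points of $Z_0$, with $\gamma=g^4$. The new ramification curve there is $\Phi_t(R)$, and
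$$f_t\circ\Phi_t=f+tg^4b(z,t)$$
with $b$ holomorphic.

By (5), the last term descends to a function $\eta_t$ on $f(R,Z_0)$ with Lipschitz constant $O(|t|)$. Extend $\eta_t$ to $\mathbb C^2$, keeping such a bound. For small $t$, the map $\mathrm{id}+\eta_t$ is a bi-Lipschitz homeomorphism. It carries the part of $S$ coming from $Z_0$ to the corresponding part of $S_{s+tv}$, and it carries a smooth graph to a nearby graph.

If $Z_1=\emptyset$, the embedded topological type at $o$ is therefore constant, and so is the Milnor number. If $Z_1\ne\emptyset$, the same follows from 5.7 and the stability of folds and cusps. Near a smooth point of $S$ the new curve is a single graph, so the degree is constant as well. Now apply 1.4. ∎

**5.8 Corollary.** *Suppose that $R_s$ is reduced. Put $h=g^9$, and let $s_0$ be any nonzero member of the net for which $(*)$ holds. Then $(\overline G_s,\theta)\cong(\overline G_{s'},\theta)$, with $s'$ as in 4.1.*

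*Proof.* Apply 5.4 to $v=(0,hu_1,hu_2)$, with $u_1,u_2$ general. ∎

## §6. The Main Result

In this section $X=\mathbb{CP}^2$, $A=\mathcal O(1)$ and $d\ge50000$. We have $6h^0(4A)=90$ and $h^0(mA)>(d-20)^2/162$. So (3) holds whenever $c\le d^2/15000$, and in particular whenever $c\le3d$. The proof of Theorem A needs two further claims.

**6.1 Claim.** *Outside codimension $3d-4$, the divisor $R_s$ has at most one component of degree at most $d/9$. Such a component is a line $\{\lambda=0\}$ of multiplicity one, and the net has a member $\lambda^2q$.*

*Proof.* Fix an irreducible curve $\Gamma=\{\gamma=0\}$ of degree $k\le d/9$, and the restriction $F=s|_\Gamma$. The triples with this restriction are $s+\gamma v$, with $v\in H^0(\mathcal O(d-k))^3$. Along $\Gamma$ the Jacobian matrix changes by a matrix of rank one. Its determinant changes by $\sum v_i\mu_i$, where $(\mu_0:\mu_1:\mu_2)$ is the Gauss map of $F$.

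So $\Gamma\subset R$ is an affine linear condition on $v$, of rank
$$\rho=\dim\sum_i U\mu_i,\qquad U=H^0(\mathcal O_\Gamma(d-k)).$$
The curve $\Gamma$ depends on $k(k+3)/2$ parameters, and
$$\rho-\tfrac{k(k+3)}2\ \ge\ \dim U-\tfrac{k(k+3)}2=kd-2k^2.$$
For $k\ge4$ this exceeds $3d$. If $k=2,3$ and $f(\Gamma)$ is a line, the linear dependence of $F$ imposes at least $2d-1$ more conditions, which again suffices.

Suppose that $k\le3$ and $f(\Gamma)$ is not a line. On the normalization of $\Gamma$, of genus $p\le1$, let $r$ be the total order of vanishing of $dF$. After its base points are removed, the Gauss map has degree $\delta=2kd+2p-2-r$. Two combinations of the $\mu_i$ without a common zero give
$$\rho\ge2\dim U-\max\bigl(0,\ k(d-k)-\delta+1\bigr). \tag{6}$$

For $k=3$, the Plücker formula gives $2r\le3(3d+2p-2)$, so $\delta\ge3d/2$. By (6), the codimension is at least $9d/2-27$.

For $k\le2$, the maps $F$ with a given $r$ have codimension at least $r$. Indeed, linear series on $\mathbb{CP}^1$ with prescribed ramification at fixed points have the expected codimension, if they exist [EH, Theorem 2.3]. Here that codimension is at least $2r$, and the points depend on at most $r$ parameters. For $k=2$, (6) gives $\rho+r\ge4d-6$, so the codimension is at least $4d-11$.

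For $k=1$, the kernel of $\mathcal O(d-1)^3\to\mathcal O(d-1+\delta)$ is generically generated by the two partial derivatives of $F$. Its $H^1$ therefore vanishes, and
$$\rho=d+\delta=3d-2-r. \tag{7}$$
The codimension is at least $r+\rho-2=3d-4$.

The remaining case is a line $\{\lambda=0\}$ mapped onto a line. It has multiplicity $j-1$ in $R$, where $\lambda^j$ exactly divides the corresponding member of the net. The case $j\ge3$ has codimension $3d-4$. Two such lines cost at least $4d-8$ conditions if they belong to one member, and at least $4d-6$ otherwise. ∎

**6.2 Claim.** *Fix a linear form $\lambda$. The forms $q$ of degree $N=d-2$ for which $\pi_1(\mathbb{CP}^2-\{\lambda q=0\})$ is nonabelian have codimension at least $N+1$.*

*Proof.* Suppose that $q$ is general in a component $T$ of codimension at most $N$. Divisibility by $\lambda$ costs $N+1$ conditions, and a factor of degree $k$ costs $k(N-k)$. So $\lambda q$ is reduced, and $q$ is irreducible or is a linear form times an irreducible one.

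Put $\nu=\lceil\sqrt{6N}\rceil$. There is a nonzero form $g$ of degree $\nu$ with $gx_i^{N-\nu}\in T_qT$ for $i=0,1,2$. By 5.1, $(\lambda g)^2\in\operatorname{Jac}(\lambda q)$ at every point of the curve. By 5.2 and 1.4, we may replace $q$ by a general member of
$$\Lambda=\mathbb Cq+\lambda^3g^4H^0(\mathcal O(N-3-4\nu)).$$
The fixed part of $\Lambda$ is at most the linear factor of $q$. Let $Y$ be the complement of this fixed part and of $\{\lambda=0\}$. Then $\pi_1(Y)$ is cyclic. By 1.5 our group is a central extension of $\pi_1(Y)$, so it is abelian. This is a contradiction. ∎

*Proof of Theorem A.* (i) Let $\Sigma$ be a component of the closure of the set where the conclusion fails. Suppose that its codimension is less than $3d-4$, and take $s$ and $g$ as in 5.3. The components of $R_s$ inside $\{g=0\}$ have degree at most $d/9$. By 5.4 and 6.1, $R_s$ is reduced, and there are two cases.

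If $R_s$ has no component in $\{g=0\}$, choose $s_0$ general in the net. Then $(*)$ holds, and $\pi_1(Y)$ is cyclic. Moreover, $s$ is typical by 5.8 and 4.7.

Otherwise choose $s_0=\lambda^2q$. Again $(*)$ holds, since the line $\{\lambda=0\}$ misses $Y$. The triples with such a member, with $q$ in the exceptional set of 6.2, have codimension at least $(2d+1)+(d-1)-4=3d-4$. So $\pi_1(Y)$ is abelian.

In both cases, 4.2 shows that $\Pi$ is nilpotent of class at most $2$. By 3.2, the kernel of $\theta$ in the affine group of $s'$ is nilpotent of class at most $3$, and $\theta$ is onto. The same holds for the quotient $\overline G_{s'}$, and hence for $\overline G_s$ by 5.8. This contradicts the choice of $\Sigma$.

(iii) The triples whose net has a member $\lambda^2q$ have codimension $(2d+1)-4=2d-3$, since each triple allows only finitely many choices of the line and the member. On a family of smaller codimension only the first case above occurs, so its general triple is typical.

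If such a member exists, $S_s$ contains a line. It also has another component, because $\mathbb C^2$ is simply connected. So $\overline G_s$ has infinite abelianization. The generic branch curve is irreducible, so its group has finite abelianization. Thus $s$ is atypical.

(ii) Let $d=2k-2$. On a fixed line $\{\lambda=0\}$, let $F$ parametrize the dual of a general rational plane curve of degree $k$. By biduality these triples $F$ depend on $3(k+1)$ parameters, so they have codimension $3(k-2)$. They have $r=3(k-2)$, the number of flexes of the original curve.

By (7), the extensions of $F$ that ramify along the line have codimension $3d-2-r$ among all extensions. They exist in $W$: extend $F$ by forms in two coordinates complementary to $\lambda$, and add $\lambda^2v$ with $v$ general. Letting the line move, we obtain a family of codimension exactly $3d-4$.

On this family $\overline G_s$ maps onto the group of the dual curve. That group contains a nonabelian free group, as does the group of the dual of any irreducible immersed plane curve of degree at least four [DOZ, Theorem 0.2].

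For arbitrary $d$, impose $x_0^2\mid s_0$, $x_1^2\mid s_1$ and $x_2^2\mid s_0+s_1$. These are at most $6d+3$ conditions. They are satisfied by the coprime forms
$$s_0=x_0^2(x_1^2a+x_2^2b),\qquad s_1=x_1^2(-x_0^2a+x_2^2b'),$$
with $a,b,b'$ general, so they can be met in $W$. Then $S_s$ contains three concurrent lines, and $\overline G_s$ maps onto a free group of rank two. ∎

## §7. The result for an arbitrary surface

*Proof of Theorem B.* Since $h^0(mA)$ grows quadratically, there is $\varepsilon>0$ such that $c<\varepsilon d^2$ implies (3) for large $d$. Let $\Sigma$ be a component of the closure of the set of atypical triples with integral $R_s$. Suppose that its codimension is less than $\varepsilon d^2$, and take $s$ and $g$ as in 5.3.

For large $d$ we have $R_s\cdot A=(K_X+3dA)\cdot A>mA^2$. So the integral curve $R_s$ is not contained in $\{g=0\}$. Choose $s_0$ general in the net. Then 5.8 and 4.7 show that $s$ is typical, a contradiction. For the Veronese surfaces we may take $\varepsilon=1/15000$ and $d\ge50000$.

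To describe the typical group, apply 4.2 with $h=1$ and $s_0$ general. By 1.5 and 4.2, both maps
$$\Pi\to\pi_1(Y)\to\pi_1(X)$$
are surjective with central cyclic kernel. By 3.2, the typical group is almost solvable if $\pi_1(X)$ is. The converse holds because the stabilizer of a sheet maps onto $\pi_1(X)$.

If $X$ is simply connected, then $\pi_1(Y)$ is cyclic and $\Pi$ is abelian. So $\ker\theta$ is nilpotent of class at most $2$. ∎

**7.1 Example.** The exceptional set in Theorem B cannot be omitted. Let $X=\mathbb{CP}^2$, and suppose that $k=d-1\ge2$ is prime to $3$. Put
$$T=x_0^k+x_1^k+x_2^k,\qquad s_i=x_i\bigl((k+1)T-2kx_i^k\bigr).$$
A common zero with exactly $j$ nonzero coordinates would force $j(k+1)=2k$. This is impossible, so $s\in W$. The Jacobian determinant is
$$(k+1)^3\bigl(4k^3(x_0x_1x_2)^k-(k-1)T^3\bigr).$$
The cubic $4k^3y_0y_1y_2=(k-1)(y_0+y_1+y_2)^3$ is smooth. Hence $R_s$ is singular only on the coordinate lines, where it has the unibranch type $z^k=w^3$. It follows that $R_s$ is integral.

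The pencil spanned by $(x_0x_1x_2)^k$ and $T^3$ has irreducible general member and two multiple members. It gives a surjection $\pi_1(\mathbb{CP}^2-R_s)\to\mathbb Z_k*\mathbb Z_3$. The stabilizer of a sheet in $\overline G_s$ maps onto $\pi_1(\mathbb{CP}^2-R_s)$, so $\overline G_s$ contains a nonabelian free group. Since $\dim W=3\binom{d+2}2$, the order $d^2$ in Theorem B is best possible.
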